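\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Oscillatory perturbations of Jacobi and CMV matrices]{Approximate orbits for oscillatory perturbations of periodic Jacobi and CMV matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{47B36, 42C05, 39A70}

\begin{document}

\begin{abstract}
Lukic and Ong proved that eigensolutions of a periodic Jacobi or CMV matrix stay bounded under a large class of decaying oscillatory perturbations, except on a part of the essential spectrum of small Hausdorff dimension. We give a short proof of this theorem. A truncated power series provides one approximate orbit for the action of the transfer matrices on the hyperbolic plane, and the triangle inequality then bounds all eigensolutions. The argument also shows that the exceptional set is null for the corresponding Hausdorff measure.
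\end{abstract}

\maketitle

\section{Introduction}

Let $H_0$ be a periodic difference operator and $V$ a decaying perturbation. Inside a spectral band of $H_0$, all eigensolutions of $H_0$ (that is, formal solutions of the eigenvalue equation) are bounded. If the same can be shown for $H_0+V$ at almost every point of the band, then absolutely continuous spectrum survives, and the singular part of the spectral measure in the band is confined to the remaining points.

For oscillatory $V$, this problem goes back to the embedded eigenvalue of von Neumann and Wigner \cite{WvN}. Perturbations in $L^2$ and $\ell^3$ were studied in, among other works, \cite{HarrisLutz,Wong,JanasSimonov}. Lukic treated $\ell^p$ perturbations of the free operator for every finite $p$, first with finitely many frequencies \cite{Lukic11} and then with infinitely many \cite{Lukic14}. Lukic and Ong extended this to periodic Schr\"odinger operators \cite{LO15} and to periodic Jacobi and CMV matrices \cite{LO16}; see \cite{Gwaltney} for Dirac operators. The proofs for general $p$ all rest on repeated summation or integration by parts in the equations for Pr\"ufer variables.

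In this paper we prove the theorems of \cite{LO16} on oscillatory perturbations by a shorter route, which does not use Pr\"ufer variables. We begin with the setup and the statements.

\subsection{The Jacobi recursion}
A Jacobi matrix $\mathcal J$ on $\ell^2(\mathbb N_0)$ has diagonal entries $b_1,b_2,\ldots\in\R$ and off-diagonal entries $a_1,a_2,\ldots>0$. Its eigensolutions at $E\in\R$ are the solutions of
\[
a_{n+1}u(n+1)+b_{n+1}u(n)+a_nu(n-1)=Eu(n),\qquad n\ge1.
\]
In matrix form, this reads
\begin{equation}\label{B}
\begin{pmatrix}u(n+1)\\ a_{n+1}u(n)\end{pmatrix}
=B(a_{n+1},b_{n+1},E)\begin{pmatrix}u(n)\\ a_nu(n-1)\end{pmatrix},
\quad
B(a,b,E)=\frac1a\begin{pmatrix}E-b&-1\\ a^2&0\end{pmatrix}.
\end{equation}
The transfer matrices of $\mathcal J$ are the products $B(a_N,b_N,E)\cdots B(a_1,b_1,E)\in\SL$.

\subsection{The Szeg\H o recursion}
Given Verblunsky coefficients $\alpha_n\in\D$, $n\ge0$, put $\rho_n=(1-|\alpha_n|^2)^{1/2}$. The CMV matrix is $\mathcal C=\mathcal L\mathcal M$, where
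\begin{equation}\label{LM}
\mathcal L=\Theta_0\oplus\Theta_2\oplus\cdots,\qquad
\mathcal M=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots,\qquad
\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix};
\end{equation}
see \cite{OPUC}. Its transfer matrices at $z\in\partial\D$ are the products $A(\alpha_N,z)\cdots A(\alpha_0,z)$, with
\[
A(\alpha,z)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}z&-\bar\alpha\\ -\alpha z&1\end{pmatrix}.
\]

\subsection{Decaying oscillatory perturbations}
Throughout the paper, $p\ge2$ is an integer, $\beta\in(0,1)$, and
\[
\delta=\beta(p-1)\le1.
\]
We write $h^\delta$ for $\delta$-dimensional Hausdorff measure. Let $\cO$ be the class of sequences $\{v_n\}_{n\ge1}$ of the form
\begin{equation}\label{class}
v_n=\sum_{l=1}^\infty c_le^{-in\phi_l}\varsigma^{(l)}_n,\qquad c_l\in\C,\quad\phi_l\in\R,
\end{equation}
where
\begin{enumerate}[(i)]
\item $\sup_l\sum_n|\varsigma^{(l)}_{n+1}-\varsigma^{(l)}_n|<\infty$;
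\item $\sup_l\sum_n|\varsigma^{(l)}_n|^p<\infty$;
\item $\sum_l|c_l|^\beta<\infty$.
\end{enumerate}

\begin{thm}\label{TJacobi}
Let $\mathcal J$ be a $q$-periodic Jacobi matrix with coefficients $a_n,b_n$, and let $\tilde{\mathcal J}$ be a Jacobi matrix with coefficients $a_n+a_n'$, $b_n+b_n'$, where $\{a'_n\}_{n\ge1}$ and $\{b'_{n+1}\}_{n\ge1}$ belong to $\cO$. There is a Borel set $S\subset\sigma_\ess(\mathcal J)$ with $h^\delta(S)=0$, and hence $\dim_HS\le\beta(p-1)$, such that all eigensolutions of $\tilde{\mathcal J}$ are bounded at every $E\in\sigma_\ess(\mathcal J)\setminus S$. Moreover,
\[
\sigma_\ac(\tilde{\mathcal J})=\sigma_\ac(\mathcal J),\qquad
\tilde\mu_\s(\sigma_\ess(\mathcal J)\setminus S)=0,
\]
where $\tilde\mu_\s$ is the singular part of the canonical spectral measure of $\tilde{\mathcal J}$.
\end{thm}

\begin{thm}\label{TCMV}
Let $\mathcal C$ be a $q$-periodic CMV matrix with coefficients $\alpha_n$, and let $\tilde{\mathcal C}$ be a CMV matrix with coefficients $\alpha_n+\alpha_n'$, where $\{\alpha_n'\}_{n\ge1}\in\cO$. Then all conclusions of Theorem~\ref{TJacobi} hold with $\mathcal C,\tilde{\mathcal C}$ in place of $\mathcal J,\tilde{\mathcal J}$.
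\end{thm}

\begin{remark}
These statements contain Theorems 4 and 5 of \cite{LO16} (numbered as in the arXiv version), which assume $\beta<1/(p-1)$ and give $\dim_HS\le\beta(p-1)$. The conclusion $h^\delta(S)=0$ and the endpoint $\beta=1/(p-1)$ for $p\ge3$ are small additions which require no extra work.
\end{remark}

\subsection{Products of unimodular matrices}
Both theorems are consequences of the following one.

\begin{thm}\label{Tproducts}
Let $v_n\in\R^d$ be a sequence whose $d$ components belong to $\cO$. There is a set $\Gamma\subset[-2,2]$ with $h^\delta(\Gamma)=0$ and the following property. If $M$ is a real-analytic $\SL$-valued function on an open subset of $\R^d$ containing $0$ and all the $v_n$, and if $\tr M(0)\in[-2,2]\setminus\Gamma$, then
\[
\sup_N\|M(v_N)\cdots M(v_1)\|<\infty.
\]
\end{thm}

The matrices $M(v_n)$ are isometries of the hyperbolic plane. To bound their products, it is therefore enough to find one bounded sequence of points which is an orbit up to summable errors. We find it near the fixed point of $M(0)$, as a power series in the terms of \eqref{class}. The series can be cut off after degree $p-1$, because a product of $p$ sequences in $\ell^p$ is summable.

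This removes most of the machinery of \cite{LO16}. There one expands in all harmonics of the Pr\"ufer phase, follows two coupled families of periodic coefficients through the summations by parts, and needs a separate Wronskian argument for the non-oscillating terms. Here there is a single scalar recursion, \eqref{recursion}, and a single small divisor condition, \eqref{Sigma}. The non-oscillating terms need no separate treatment, since the isometry property already accounts for them.

The ingredients have the following sources. Approximate orbits with summable hyperbolic errors were used by Froese, Hasler, and Spitzer \cite[Lemma 4.5]{FHS06} to bound Green functions; their survey \cite[Section 3]{FHS10} applies the idea to $\ell^1$ and bounded variation potentials. Solving a Riccati equation order by order is classical, and is used for quasi-periodic perturbations of Hill's equation in \cite{GCB}. Removing oscillating terms by successive approximation is the idea of \cite{HarrisLutz,BurdKarakulin}. The closest work is \cite{Lukic14}. The recursively defined functions $h_J$ in that paper are counterparts of our coefficients $g_m$, and we take from it the use of a H\"older continuous measure and H\"older's inequality to control small divisors. Our contribution is to construct the approximate orbit for the class $\cO$ and to deduce the theorems from it.

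Section~\ref{Sapprox} contains that construction. Theorem~\ref{Tproducts} is proved in Section~\ref{Sproducts}, and Theorems~\ref{TJacobi} and~\ref{TCMV} in Section~\ref{Sspectral}. Besides Frostman's lemma, we quote only the standard spectral facts listed at the start of Section~\ref{Sspectral}.

\section{Approximate solutions of a first-order recursion}\label{Sapprox}

Fix $v=(v^1,\dots,v^d)$ with components in $\cO$. Arrange the terms with $c_l\neq0$ from the $d$ series \eqref{class} in a single list of sequences $x_l(n)=c_le^{-in\phi_l}\varsigma_n^{(l)}$, so that $v^i=\sum_{l\in I_i}x_l$ for suitable index sets $I_i$. Put $\omega_l=e^{-i\phi_l}$ and let $U$ be the shift, $(Ux)(n)=x(n+1)$. If $\gamma_l=K|c_l|$ with $K$ large enough, conditions (i)--(iii) give
\[
\|x_l\|_p\le\gamma_l,\qquad \|Ux_l-\omega_lx_l\|_1\le\gamma_l,\qquad\sum_l\gamma_l^\beta<\infty.
\]

Introduce commuting indeterminates $X_l$. The letter $m$ will denote a monomial $X_{l_1}\cdots X_{l_j}$ of degree $|m|=j\ge1$, and we write
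\[
x_m=x_{l_1}\cdots x_{l_j},\qquad\omega_m=\omega_{l_1}\cdots\omega_{l_j},\qquad\gamma_m=\gamma_{l_1}\cdots\gamma_{l_j}.
\]
Then
\begin{equation}\label{monomials}
\|x_m\|_p\le\gamma_m,\qquad
\|Ux_m-\omega_mx_m\|_1\le|m|\gamma_m,\qquad
\|x_m\|_1\le\gamma_m\ \text{ if }|m|\ge p.
\end{equation}
Indeed, the first bound follows from $\|x_l\|_\infty\le\|x_l\|_p$, the second by replacing the factors $Ux_l$ by $\omega_lx_l$ one at a time, and the third from H\"older's inequality. Also, for every $j$,
\begin{equation}\label{weights}
\sum_{|m|=j}\gamma_m^\beta\le\Bigl(\sum_l\gamma_l^\beta\Bigr)^j<\infty,
\qquad\text{and so}\qquad\sum_{|m|=j}\gamma_m<\infty.
\end{equation}
We define the exceptional set by
\begin{equation}\label{Sigma}
\Sigma=\Bigl\{\lambda\in\partial\D\ \Big|\ \sum_{|m|<p}\frac{\gamma_m}{|\omega_m-\lambda|^{p-1}}=\infty\Bigr\},
\end{equation}
where a term with zero denominator counts as infinite.

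\begin{lemma}\label{Lnull}
$h^\delta(\Sigma)=0$.
\end{lemma}

\begin{proof}
Suppose not. Since $\Sigma$ is a Borel set, Frostman's lemma \cite[Theorem 8.8]{Mattila} gives a probability measure $\nu$ on $\Sigma$ which assigns mass at most $Cr^\delta$ to every disk of radius $r$. Let $t_m(\lambda)$ be the general term of the series in \eqref{Sigma}. The set $\{t_m>y\}$ lies in a disk of radius $(\gamma_m/y)^{1/(p-1)}$, so
\[
\int\min(1,t_m)\,d\nu=\int_0^1\nu\{t_m>y\}\,dy\le C\int_0^1\Bigl(\frac{\gamma_m}y\Bigr)^\beta dy=\frac{C\gamma_m^\beta}{1-\beta}.
\]
By \eqref{weights}, $\sum_{|m|<p}\min(1,t_m)<\infty$ holds $\nu$-a.e. Each $t_m$ is finite $\nu$-a.e., since $\nu$ has no atoms. Hence $\sum_{|m|<p}t_m<\infty$ holds $\nu$-a.e., which contradicts $\nu(\Sigma)=1$.
\end{proof}

\begin{prop}\label{Papprox}
Let $\lambda\in\partial\D\setminus\Sigma$, and let $Q(v,w)$ be a complex polynomial in $d+1$ variables with $Q(0,0)=\partial_wQ(0,0)=0$. There is a sequence $w\in\ell^p$ such that
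\[
\sum_n|w_{n+1}-\lambda w_n-Q(v_n,w_n)|<\infty.
\]
\end{prop}

\begin{proof}
For $1\le r\le\infty$, let $\cA_r$ be the space of formal sums $f=\sum_mf_m\,m$ of bounded degree such that
\[
\sum_m\gamma_m|f_m|^r<\infty
\]
(for $r=\infty$, such that the $f_m$ are bounded). By \eqref{weights}, $\cA_r\subset\cA_{r'}$ when $r\ge r'$. Each $\cA_r$ is closed under multiplication. Indeed, $(fg)_m=\sum_{m'm''=m}f_{m'}g_{m''}$ has at most $2^{|m|}$ terms and $\gamma_{m'm''}=\gamma_{m'}\gamma_{m''}$, so for finite $r$,
\[
\sum_m\gamma_m|(fg)_m|^r\le C\sum_{m'}\gamma_{m'}|f_{m'}|^r\sum_{m''}\gamma_{m''}|g_{m''}|^r,
\]
and the case $r=\infty$ is clear. The linear forms $V^i=\sum_{l\in I_i}X_l$ belong to every $\cA_r$. Write $V=(V^1,\dots,V^d)$.

We define $g=\sum_{|m|<p}g_m\,m$ by the equations
\begin{equation}\label{recursion}
(\omega_m-\lambda)\,g_m=Q(V,g)_m,\qquad |m|<p.
\end{equation}
These form a recursion in the degree. To see this, let $g^{(j)}$ be the part of $g$ of degree at most $j$, with $g^{(0)}=0$. Every term of $Q$ which contains $w$ has at least one more factor, so the terms of degree $j$ in $Q(V,g)$ are the same as in $Q(V,g^{(j-1)})$. Since $\omega_m\ne\lambda$, we can solve for $g_m$:
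\[
g_m=Q(V,g^{(j-1)})_m\cdot\frac1{\omega_m-\lambda},\qquad|m|=j.
\]
We claim that $g^{(j)}\in\cA_{(p-1)/j}$ for $0\le j\le p-1$, where $(p-1)/0=\infty$. This is trivial for $j=0$. If it holds for $j-1$, then the first factor on the right is $L^{(p-1)/(j-1)}$ with respect to the weights $\gamma_m$, because $\cA_{(p-1)/(j-1)}$ is an algebra. The second factor is $L^{p-1}$, because $\lambda\notin\Sigma$. By H\"older's inequality their product is $L^{(p-1)/j}$, which proves the claim. In particular, $g$ and $f=Q(V,g)$ belong to $\cA_1$.

Now substitute $x_l$ for $X_l$. By \eqref{monomials}, this turns any element of $\cA_1$ into a series which converges absolutely in $\ell^p$, so the substitution respects sums and products. Thus $w=\sum_m g_mx_m$ is in $\ell^p$, and $Q(v,w)=\sum_mf_mx_m$. By \eqref{recursion},
\[
Uw-\lambda w-Q(v,w)=\sum_{|m|<p}g_m\,(Ux_m-\omega_mx_m)-\sum_{|m|\ge p}f_mx_m.
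\]
By \eqref{monomials}, the $\ell^1$ norm of the right-hand side is at most
\[
p\sum_m\gamma_m|g_m|+\sum_m\gamma_m|f_m|<\infty.\qedhere
\]
\end{proof}

\section{Bounded products of unimodular matrices}\label{Sproducts}

A matrix $T\in\SL$ acts on the upper half-plane $\C_+$ by the M\"obius transformation $z\mapsto T\cdot z$. This action preserves the hyperbolic distance, given by
\[
\cosh\dist(z,z')=1+\frac{|z-z'|^2}{2\operatorname{Im}z\operatorname{Im}z'}.
\]
Inserting $z=i$ and $z'=T\cdot i$, and using $\det T=1$, we get the familiar formula for the Hilbert--Schmidt norm,
\begin{equation}\label{HS}
\|T\|_{\mathrm{HS}}^2=2\cosh\dist(i,T\cdot i).
\end{equation}

We will also use two elementary facts about $h^\delta$-null sets. Their images under Lipschitz maps are null. So are their preimages under nonconstant real-analytic maps from $\R$ to $\R$ or to $\partial\D$, since such a map is locally bi-Lipschitz away from a countable set.

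\begin{proof}[Proof of Theorem~\ref{Tproducts}]
With $\Sigma$ from \eqref{Sigma}, set
\[
\Gamma=\{-2,2\}\cup\{2\cos k\mid k\in\R,\ e^{2ik}\in\Sigma\}.
\]
By Lemma~\ref{Lnull}, $h^\delta(\Gamma)=0$.

Let $\tr M(0)\in[-2,2]\setminus\Gamma$. Then $M(0)$ has non-real eigenvalues, so it has an eigenvector $(\zeta,1)^T$ with $\zeta\in\C_+$. Write the corresponding eigenvalue as $e^{-ik}$, $k\in\R$. The M\"obius transformation of $M(0)$ fixes $\zeta$ and has derivative $\lambda=e^{2ik}$ there. Since $\tr M(0)=2\cos k$, we have $\lambda\notin\Sigma$. Taylor's formula at $(v,w)=(0,0)$ gives
\[
M(v)\cdot(\zeta+w)=\zeta+\lambda w+Q(v,w)+O\bigl((|v|+|w|)^p\bigr),
\]
with a polynomial $Q$ such that $Q(0,0)=\partial_wQ(0,0)=0$.

Take $w\in\ell^p$ from Proposition~\ref{Papprox}, and put $z_n=\zeta+w_n$. Then $z_n\to\zeta$, so $z_n\in\C_+$ for all $n\ge n_0$, say. As $v$ and $w$ are in $\ell^p$, the Taylor remainders are summable, and therefore so is $|z_{n+1}-M(v_n)\cdot z_n|$. Both $z_{n+1}$ and $M(v_n)\cdot z_n$ tend to $\zeta$, near which the Euclidean and hyperbolic distances are comparable. Hence
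\[
D=\sum_{n\ge n_0}\dist(z_{n+1},M(v_n)\cdot z_n)<\infty.
\]
Let $T_N=M(v_N)\cdots M(v_{n_0})$, with $T_{n_0-1}=I$. Since $M(v_N)$ is an isometry,
\[
\dist(z_{N+1},T_N\cdot z_{n_0})\le\dist(z_{N+1},M(v_N)\cdot z_N)+\dist(z_N,T_{N-1}\cdot z_{n_0}).
\]
By induction, the left-hand side is at most $D$ for all $N\ge n_0$. Consequently,
\[
\dist(i,T_N\cdot i)\le\dist(i,z_{N+1})+D+\dist(z_{n_0},i),
\]
which is bounded in $N$. The theorem follows from \eqref{HS}.
\end{proof}

\section{Perturbations of periodic Jacobi and CMV matrices}\label{Sspectral}

To pass from transfer matrices to spectra, we use three standard results, as does \cite{LO16}.

\begin{enumerate}[(a)]
\item (Floquet theory) For a $q$-periodic Jacobi matrix, let $\Delta(E)$ be the trace of the transfer matrix over one period. For a $q$-periodic CMV matrix with $q$ even, let $\Delta(z)$ be $z^{-q/2}$ times that trace. Then $\Delta$ is a nonconstant real-valued, real-analytic function on $\R$ or $\partial\D$, respectively. The essential and absolutely continuous spectra both equal $\Delta^{-1}([-2,2])$, a finite union of nondegenerate closed intervals or arcs. See \cite[Chapter 7]{Teschl} and \cite[Chapter 11]{OPUC}.
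\item (Weyl's theorem) A perturbation of the coefficients which tends to zero is compact, so it leaves the essential spectrum unchanged.
\item (Bounded solutions) Consider a bounded Jacobi matrix with $\inf_na_n>0$, or a CMV matrix, with spectral measure $\mu$. If the transfer matrices form a bounded sequence at each point of a Borel set $G$ in $\R$ or $\partial\D$, respectively, then $\mu_\s(G)=0$ and the density of $\mu_\ac$ is positive Lebesgue-a.e.\ on $G$. See \cite{KhanPearson,Simon96} and \cite[Sections 10.8, 10.9]{OPUC}.
\end{enumerate}

Note also that $\cO$ is a vector space closed under complex conjugation, and that
\begin{equation}\label{sampling}
\{v_n\}_{n\ge1}\in\cO\quad\Longrightarrow\quad\{v_{qn+r}\}_{n\ge1}\in\cO\qquad(q\ge1,\ r\ge0).
\end{equation}
For \eqref{sampling}, replace $c_l$, $\phi_l$, $\varsigma_n^{(l)}$ in \eqref{class} by $c_le^{-ir\phi_l}$, $q\phi_l$, $\varsigma^{(l)}_{qn+r}$. Passing to a subsequence increases neither the variation nor the $\ell^p$ norm.

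\begin{proof}[Proof of Theorem~\ref{TJacobi}]
By \eqref{sampling}, Theorem~\ref{Tproducts} applies to
\[
v_n=(a'_{qn+1},b'_{qn+1},\dots,a'_{qn+q},b'_{qn+q})\in\R^{2q}.
\]
It yields a set $\Gamma$, which does not depend on $E$. For $E\in\R$, define
\[
M_E(s_1,t_1,\dots,s_q,t_q)=B(a_q+s_q,b_q+t_q,E)\cdots B(a_1+s_1,b_1+t_1,E)
\]
on the open set where all $a_r+s_r>0$. Then $\tr M_E(0)=\Delta(E)$, and $M_E(v_n)$ is the product of the one-step matrices of $\tilde{\mathcal J}$ with indices $qn+1,\dots,qn+q$.

Since $a'_n,b'_n\to0$, we have $\inf_n(a_n+a_n')>0$, and the one-step matrices are bounded in $n$. Theorem~\ref{Tproducts} therefore shows that the transfer matrices of $\tilde{\mathcal J}$ are bounded whenever $\Delta(E)\in[-2,2]\setminus\Gamma$.

Let $S$ be the set of $E\in\sigma_\ess(\mathcal J)$ at which they are unbounded. This is a Borel set, and it lies in $\Delta^{-1}(\Gamma)$ by (a), so $h^\delta(S)=0$. For $E\in\sigma_\ess(\mathcal J)\setminus S$, all eigensolutions are bounded by \eqref{B}, and (c) gives $\tilde\mu_\s(\sigma_\ess(\mathcal J)\setminus S)=0$. Finally, $S$ has Lebesgue measure zero because $\delta\le1$. Thus (a), (c), and (b) give
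\[
\sigma_\ac(\mathcal J)=\sigma_\ess(\mathcal J)\subset\sigma_\ac(\tilde{\mathcal J})\subset\sigma_\ess(\tilde{\mathcal J})=\sigma_\ess(\mathcal J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TCMV}]
Doubling $q$ if necessary, we may assume that it is even. For $z\in\partial\D$, fix a square root $z^{1/2}$. The matrix $z^{-1/2}A(\alpha,z)$ has determinant one and is of the form $\left(\begin{smallmatrix}\xi&\eta\\ \bar\eta&\bar\xi\end{smallmatrix}\right)$. Hence
\[
\hat A(\alpha,z)=z^{-1/2}\,W^{-1}A(\alpha,z)W\in\SL,\qquad\text{where }W=\frac1{\sqrt2}\begin{pmatrix}1&i\\ 1&-i\end{pmatrix}.
\]
Apply Theorem~\ref{Tproducts} to $v_n=(\operatorname{Re}\alpha'_{qn+r},\operatorname{Im}\alpha'_{qn+r})_{r=0}^{q-1}$ and
\[
M_z\bigl((s_r,t_r)_{r=0}^{q-1}\bigr)=\hat A(\alpha_{q-1}+s_{q-1}+it_{q-1},z)\cdots\hat A(\alpha_0+s_0+it_0,z),
\]
defined where all $|\alpha_r+s_r+it_r|<1$. Here $\tr M_z(0)=\Delta(z)$ and $W$ is unitary. As in the previous proof, the transfer matrices of $\tilde{\mathcal C}$ are bounded on $\sigma_\ess(\mathcal C)\setminus S$ for a Borel set $S\subset\Delta^{-1}(\Gamma)$, and the spectral conclusions follow from (a)--(c).

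It remains to bound the eigensolutions. We use the relation between the CMV and Szeg\H o recursions from \cite{GZ,DFLY}. Factor $\tilde{\mathcal C}=\tilde{\mathcal L}\tilde{\mathcal M}$ as in \eqref{LM}, with $\tilde\alpha_n=\alpha_n+\alpha_n'$. If $u$ is an eigensolution and $y=\tilde{\mathcal M}u$, then $\tilde{\mathcal L}y=zu$. Solving the $2\times2$ blocks of these two equations gives, for even $n\ge2$,
\[
\begin{pmatrix}y_{n+1}\\ zu_{n+1}\end{pmatrix}=A(\tilde\alpha_n,z)\begin{pmatrix}u_n\\ y_n\end{pmatrix},\qquad
z\begin{pmatrix}u_{n+2}\\ y_{n+2}\end{pmatrix}=A(\tilde\alpha_{n+1},z)\begin{pmatrix}y_{n+1}\\ zu_{n+1}\end{pmatrix}.
\]
Since $|z|=1$, the sequence $u$ is bounded whenever the transfer matrices are.
\end{proof}

\begin{remark}
If the sums \eqref{class} are finite, then $\Sigma$ is the finite set $\{\omega_m\mid|m|<p\}$. In that case $S$ is finite, so the perturbed operator has no singular continuous spectrum. Compare \cite{Lukic11} and, for Schr\"odinger operators, \cite{LO15}.
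\end{remark}

\end{document}
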